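# Isoperimetry on the $\ell_p$ balls from the Brunn–Minkowski inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sodin's isoperimetric inequality for the normalised volume on the unit ball of $\ell_p^n$, $1\le p\le 2$. The only result we quote is the Brunn–Minkowski inequality. It is applied once after a change of coordinates, and once to the cells of two finite partitions of the ball.

**Résumé.** Nous donnons une preuve courte de l'inégalité isopérimétrique de Sodin pour la boule unité de $\ell_p^n$, $1\le p\le 2$. Le seul résultat admis est l'inégalité de Brunn–Minkowski.

## 1. Introduction

Fix $n\ge1$ and $1\le p\le 2$. Let $B_p^n=\{x\in\mathbb R^n \mid \|x\|_p\le 1\}$, and let $V_{p,n}$ be the uniform probability measure on $B_p^n$. All distances are Euclidean. For a measure $\mu$ and a measurable set $A$, write

$$A_\varepsilon=\{x\mid \operatorname{dist}(x,A)\le\varepsilon\},\qquad \mu^+(A)=\liminf_{\varepsilon\to+0}\frac{\mu(A_\varepsilon)-\mu(A)}{\varepsilon},\qquad \mathcal I_\mu(a)=\inf_{a\le\mu(A)<1/2}\mu^+(A).$$

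Our aim is an elementary proof of the following theorem of Sodin [20].

**Theorem 1.** *Let $c=1/4800$. If $A\subset\mathbb R^n$ is measurable and $\tilde a=\min(V_{p,n}(A),1-V_{p,n}(A))>0$, then*

$$V_{p,n}^+(A)\ge c\,n^{1/p}\,\tilde a\log^{1-1/p}\frac1{\tilde a}.\tag{1}$$

*In particular,*

$$\mathcal I_{V_{p,n}}(a)\ge c\,n^{1/p}\,a\log^{1-1/p}\frac1a,\qquad 0<a<\frac12.\tag{2}$$

The proof in [20] treats small sets by combining an inequality of Bobkov [7] with a tail estimate of Schechtman and Zinn. For the remaining sets it passes to a product measure, using the representation of Barthe, Guédon, Mendelson and Naor [4] and two cut-offs. It then invokes the isoperimetric theorem of Barthe, Cattiaux and Roberto [3].

The shortest earlier derivation that we know combines two substantial theorems. One is the concentration inequality of Schechtman and Zinn [19] on $B_p^n$, which rests on concentration for product measures. The other is E. Milman's theorem [18] that concentration implies isoperimetry under convexity assumptions. Milman's proof uses the existence and regularity of isoperimetric minimisers; Ledoux [14] later gave a proof by heat semigroup estimates. The recent solution of the Kannan–Lovász–Simonovits conjecture (see [5], and [17] for unconditional measures) also yields (1) without the logarithmic factor, and hence the case $p=1$.

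We keep the division into concentration and a passage to isoperimetry, but prove both steps directly from the following classical fact (see [10]).

**Theorem (Brunn–Minkowski).** *For compact sets $P,Q\subset\mathbb R^n$ and $0<t<1$,*

$$\operatorname{Vol}((1-t)P+tQ)\ge \operatorname{Vol}(P)^{1-t}\operatorname{Vol}(Q)^t.\tag{3}$$

No product-measure inequality, tail estimate, semigroup or regularity theory is needed, and sets of all sizes are handled by the same argument.

In Section 2 we bound the distance between two subsets of $B_p^n$ in terms of their measures. In Section 3 we turn such a bound into an isoperimetric inequality, for any convex body, and deduce Theorem 1. The two propositions are forms of the theorems of [19] and [18]; our contribution is their proofs. Section 4 discusses the origins of the ideas.

## 2. Distant sets

**Proposition 1.** *If $E,F\subset B_p^n$ are non-empty compact sets at distance $d$, then*

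$$V_{p,n}(E)\,V_{p,n}(F)\le 4\exp\bigl(-n(d/48)^p\bigr).$$

The idea is that midpoints of distant points lie deep inside the ball, where there is little volume. For ordinary midpoints this fails when $p=1$, so we use a different mean. Set

$$\phi(t)=\int_0^t e^{-|u|^p}\,du,\qquad m(x,y)=\phi^{-1}\Bigl(\frac{\phi(x)+\phi(y)}2\Bigr),\qquad x,y\in\mathbb R.$$

**Lemma 1.** *Let $x,y\in\mathbb R$, $m=m(x,y)$ and $h=|x-y|/2$. Then*

$$D:=|x|^p+|y|^p-2|m|^p\ge\frac1{12}\min(h^2,h^p).$$

**Proof.** By symmetry we may assume that $|x|\le y$ and $y>0$; thus $h\le y$. Let $z=(x+y)/2\ge 0$. The function $\phi$ is odd and increasing, so $m\ge0$. Also $\phi'(z-u)\ge\phi'(z+u)$ for $u\ge0$, so $\phi(z)-\phi(x)\ge\phi(y)-\phi(z)$. Hence

$$0\le m\le z=y-h.\tag{4}$$

We shall use the bound $(p-1)^{p-1}\ge e^{-1/e}>1/2$, with $0^0=1$.

*Case 1: $y<p-1$.* For $0<|t|\le y$, the second derivative of $|t|^p$ is $p(p-1)|t|^{p-2}\ge(p-1)^{p-1}>1/2$. Therefore $|t|^p-t^2/4$ is convex on $[-y,y]$, and (4) gives

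$$D\ge|x|^p+y^p-2z^p\ge h^2/2.$$

*Case 2: $y\ge p-1$.* Write $D=\alpha+\beta$, where $\alpha=y^p-m^p$ and $\beta=|x|^p-m^p$. By (4),

$$\alpha\ge y^{p-1}(y-m)\ge y^{p-1}h\ge\max(h/2,\,h^p).$$

The function $\phi'\circ\phi^{-1}$ is concave, because its derivative at $\phi(t)$, $t\neq0$, is $-p|t|^{p-1}\operatorname{sign}t$. Thus $\phi'(x)+\phi'(y)\le2\phi'(m)$, that is, $e^{-\alpha}+e^{-\beta}\le2$. It follows that $\beta\ge1-e^{-\beta}\ge e^{-\alpha}-1$, and so

$$D\ge\alpha-1+e^{-\alpha}\ge\frac13\min(\alpha^2,\alpha)\ge\frac1{12}\min(h^2,h^p).$$

The middle inequality follows from Taylor's formula for $\alpha\le1$, and then from convexity for $\alpha\ge1$. □

**Proof of Proposition 1.** Let $R=n/(2p)$, and dilate $B_p^n$, $E$ and $F$ by the factor $R^{1/p}$. We obtain the body $K=\{\|x\|_p^p\le R\}$ and two subsets $E',F'$ at distance $2s$, where $s=R^{1/p}d/2$. Let $\mu$ be the uniform probability measure on $K$. Since $24p\le24^p$, we have $s^p/12\ge n(d/48)^p$. It therefore suffices to prove that

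$$\mu(E')\mu(F')\le4e^{-2\delta},\qquad \delta=s^p/24.\tag{5}$$

This is trivial for $s\le1$, so assume $s>1$.

Take $x\in E'$ and $y\in F'$. Set $z_i=m(x_i,y_i)$ and $h=(x-y)/2$. As $\|h\|_2\ge s>1$, Lemma 1 gives

$$2R-2\|z\|_p^p\ge\frac1{12}\sum_i\min(h_i^2,|h_i|^p)\ge\frac1{12}\sum_i h_i^2\,\|h\|_2^{p-2}\ge2\delta.$$

In other words, $U(z)\ge\delta$, where $U(z)=R-\|z\|_p^p$. The map $\Phi(x)=(\phi(x_1),\dots,\phi(x_n))$ therefore satisfies

$$\tfrac12\Phi(E')+\tfrac12\Phi(F')\subset\Phi(\{U\ge\delta\}).$$

This map is injective, and its Jacobian is $e^{-R}e^{U}$, which is at least $e^{-R}$ on $K$. Applying (3) with $t=1/2$ and dividing by $e^{-R}\operatorname{Vol}(K)$, we get

$$\sqrt{\mu(E')\mu(F')}\le\int_{\{U\ge\delta\}}e^U\,d\mu.$$

By homogeneity of volume, $\mu\{U\ge u\}=(1-u/R)_+^{n/p}\le e^{-2u}$ for $u\ge0$. Hence the last integral equals

$$e^\delta\mu\{U\ge\delta\}+\int_\delta^\infty e^u\,\mu\{U\ge u\}\,du\le2e^{-\delta},$$

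which proves (5). □

## 3. Small neighbourhoods

In the next proposition and its proof, $K\subset\mathbb R^n$ is any convex body and $\mu$ is its uniform probability measure.

**Proposition 2.** *Let $0<a\le1/2$ and $r>0$. Suppose that $\operatorname{dist}(E,F)<r$ for all compact $E,F\subset K$ with $\mu(E)\ge a/2$ and $\mu(F)\ge1/4$. Then every compact $A\subset K$ with $\mu(A)=a$ satisfies*

$$\mu(A_\varepsilon)\ge a+\frac{\varepsilon}{16r}\,a\log\frac1a,\qquad 0<\varepsilon<4r.$$

We shall cut $A$ into finitely many pieces, and move each piece towards a nearby set that is usually larger.

Choose distinct points $y_1,\dots,y_N\in K$ such that every point of $K$ is within distance $r$ of one of them. For $w\in\mathbb R^N$, define the cells

$$L_j(w)=\bigl\{x\in K\bigm|\|x-y_j\|_2^2-w_j\le\|x-y_k\|_2^2-w_k\ \text{ for all }k\bigr\}.$$

For each $w$ these compact sets cover $K$. Any two of them intersect within a hyperplane, so they form a partition up to null sets. The sets $Q_j=L_j(0)$ are the Voronoi cells of the points, and $Q_j$ lies in the ball of radius $r$ about $y_j$.

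The term $\|x\|_2^2$ cancels in the inequalities defining $L_j(w)$, which are thus affine in the pair $(x,w)$. Since $K$ is convex, this gives

$$(1-t)L_j(w)+tQ_j\subset L_j((1-t)w),\qquad 0<t<1.\tag{6}$$

**Lemma 2.** *Let $A\subset K$ be compact and let $\lambda,M>0$. There is $w\in[0,M]^N$ such that the pieces $P_j=A\cap L_j(w)$ satisfy*

$$\mu(P_j)\le\lambda\mu(Q_j)\ \text{ if }w_j>0,\qquad \mu(P_j)\ge\lambda\mu(Q_j)\ \text{ if }w_j<M.\tag{7}$$

**Proof.** Let $w$ be a point where the continuous function

$$\Psi(w)=\int_A\min_j\bigl(\|x-y_j\|_2^2-w_j\bigr)\,d\mu(x)+\lambda\sum_jw_j\,\mu(Q_j)$$

attains its maximum over $[0,M]^N$. The integrand is 1-Lipschitz in each $w_j$, and for almost every $x$ the minimum is attained at a single index. By dominated convergence,

$$\frac{\partial\Psi}{\partial w_j}(w)=\lambda\mu(Q_j)-\mu(P_j).$$

At the maximum, this derivative is non-negative if $w_j>0$ and non-positive if $w_j<M$. □

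**Proof of Proposition 2.** Apply Lemma 2 with $\lambda=\sqrt a$ and $M=4r^2$, and put

$$E=\bigcup_{w_j=0}P_j,\qquad F=\bigcup_{w_k=M}Q_k.$$

We first show that $\mu(E)<a/2$. Summing the second inequality in (7) over the indices with $w_j<M$ gives $a\ge\sqrt a\,(1-\mu(F))$. Hence $\mu(F)\ge1-\sqrt a>1/4$. Now let $x\in P_j$ with $w_j=0$, and let $w_k=M$. By the definition of $L_j(w)$,

$$\|x-y_k\|_2^2\ge\|x-y_j\|_2^2+4r^2\ge4r^2,$$

so $\operatorname{dist}(x,Q_k)\ge r$. Thus $\operatorname{dist}(E,F)\ge r$, and the hypothesis forces $\mu(E)<a/2$.

Next, let $t=\varepsilon/(4r)$ and $C_j=(1-t)P_j+tQ_j$. By (6), the sets $C_j$ lie in $K$ and are disjoint up to null sets.

They also lie in $A_\varepsilon$. Indeed, given $x\in P_j$, pick $k$ with $\|x-y_k\|_2\le r$. Then $\|x-y_j\|_2^2\le r^2+w_j-w_k\le5r^2$. Every $q\in Q_j$ therefore has $\|x-q\|_2\le(\sqrt5+1)r<4r$, and $(1-t)x+tq$ is within distance $\varepsilon$ of $x$.

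If $w_j>0$, then $\mu(Q_j)\ge a^{-1/2}\mu(P_j)$ by (7). If $w_j=0$, then $P_j\subset Q_j$ because all the weights are non-negative, so $\mu(Q_j)\ge\mu(P_j)$. Applying (3) to each $C_j$, we conclude that

$$\begin{aligned}\mu(A_\varepsilon)&\ge\sum_j\mu(P_j)^{1-t}\mu(Q_j)^t\ \ge\ \mu(E)+a^{-t/2}\bigl(a-\mu(E)\bigr)\\ &\ge a+\frac a2\bigl(a^{-t/2}-1\bigr)\ \ge\ a+\frac t4\,a\log\frac1a.\qquad\square\end{aligned}$$

**Proof of Theorem 1.** Write $\mu=V_{p,n}$. For $0<b\le1/2$, let

$$r(b)=300\Bigl(\frac1n\log\frac1b\Bigr)^{1/p},\qquad J(b)=\frac{b\log(1/b)}{16\,r(b)}=c\,n^{1/p}\,b\log^{1-1/p}\frac1b.$$

Suppose that compact sets $E,F\subset B_p^n$ have $\mu(E)\ge b/2$ and $\mu(F)\ge1/4$. By Proposition 1, their distance $d$ satisfies

$$n(d/48)^p\le\log(32/b)\le6\log(1/b),$$

so $d<r(b)$. Proposition 2 now shows that every compact $G\subset B_p^n$ of measure $b$ satisfies

$$\mu(G_\varepsilon)-\mu(G)\ge\varepsilon J(b),\qquad 0<\varepsilon<4r(1/2).\tag{8}$$

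Let $A$ be measurable, with $a=\mu(A)\in(0,1)$. If $\mu(\overline A)>a$, then $\mu^+(A)=\infty$. Otherwise, replacing $A$ by $\overline A\cap B_p^n$ preserves its measure and does not increase $\mu^+(A)$. We may thus assume that $A$ is a compact subset of $B_p^n$. For $a\le1/2$, inequality (1) follows at once from (8).

For $a>1/2$, take $G=\{x\in B_p^n\mid\operatorname{dist}(x,A)\ge\varepsilon\}$. Its measure $b_\varepsilon$ increases to $1-a$ as $\varepsilon\to+0$. The sets $G$ and $A_\varepsilon$ cover $B_p^n$, while $G_\eta$ is disjoint from $A$ for $0<\eta<\varepsilon$. Hence, for small $\varepsilon$,

$$\mu(A_\varepsilon)-\mu(A)\ge\mu(G_\eta)-\mu(G)\ge\eta J(b_\varepsilon).$$

Letting $\eta\to\varepsilon$, dividing by $\varepsilon$ and letting $\varepsilon\to+0$, we obtain $\mu^+(A)\ge J(1-a)$. This proves (1).

Finally, $J$ is increasing on $(0,1/2]$, since $\log(1/b)\ge\log2>1-1/p$ there. So (1) implies (2). □

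## 4. Remarks

(1) Concentration on uniformly convex bodies is due to Gromov and V. Milman [11]. Section 2 is modelled on the proof by Arias-de-Reyna, Ball and Villa [1], who apply (3) to ordinary midpoints.

The idea of shifting the midpoint appears in Maurey's proof [15] of Talagrand's inequality for the exponential measure. Our mean is of the same kind: for $p=1$ and $x,y\ge0$,

$$m(x,y)=\frac{x+y}2-\log\cosh\frac{x-y}2.$$

Coordinatewise changes of variables were used to obtain Poincaré inequalities by Klartag [12] and by Kolesnikov and E. Milman [13]. The concavity of $\phi'\circ\phi^{-1}$ is a general property of log-concave densities, noted by Bobkov [6].

(2) The cells $L_j(w)$ form a power diagram, and prescribing their masses by maximising $\Psi$ is the method of Aurenhammer, Hoffmann and Aronov [2]. The sets $C_j$ are a finite analogue of McCann's displacement interpolation [16]. Bobkov [7] obtained isoperimetric bounds by differentiating the Brunn–Minkowski inequality between a set and a single ball.

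The additional step here is to confine the weights to $[0,4r^2]$, a device suggested by partial optimal transport [8, 9]. It ensures that no point travels further than $4r$. The price is that some pieces may fail to expand, and the concentration hypothesis says that these carry less than half of the mass of $A$. As far as we know, this proof of Proposition 2 is new.

(3) The proof of Proposition 2 uses only two properties of $\mu$: it satisfies (3), and it vanishes on hyperplanes. It therefore applies unchanged to any probability measure with a log-concave density on $K$.

## References

[1] J. Arias-de-Reyna, K. Ball and R. Villa. Concentration of the distances in finite dimensional normed spaces. *Mathematika* **45** (1998) 245–252.

[2] F. Aurenhammer, F. Hoffmann and B. Aronov. Minkowski-type theorems and least-squares clustering. *Algorithmica* **20** (1998) 61–76.

[3] F. Barthe, P. Cattiaux and C. Roberto. Interpolated inequalities between exponential and Gaussian, Orlicz hypercontractivity and isoperimetry. *Rev. Mat. Iberoamericana* **22** (2006) 993–1067.

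[4] F. Barthe, O. Guédon, S. Mendelson and A. Naor. A probabilistic approach to the geometry of the $\ell_p^n$-ball. *Ann. Probab.* **33** (2005) 480–513.

[5] P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474, 2026.

[6] S. G. Bobkov. Extremal properties of half-spaces for log-concave distributions. *Ann. Probab.* **24** (1996) 35–48.

[7] S. G. Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. *Ann. Probab.* **27** (1999) 1903–1921.

[8] L. A. Caffarelli and R. J. McCann. Free boundaries in optimal transport and Monge–Ampère obstacle problems. *Ann. of Math.* **171** (2010) 673–730.

[9] A. Figalli. The optimal partial transport problem. *Arch. Ration. Mech. Anal.* **195** (2010) 533–560.

[10] R. J. Gardner. The Brunn–Minkowski inequality. *Bull. Amer. Math. Soc.* **39** (2002) 355–405.

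[11] M. Gromov and V. D. Milman. Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces. *Compositio Math.* **62** (1987) 263–282.

[12] B. Klartag. Poincaré inequalities and moment maps. *Ann. Fac. Sci. Toulouse Math.* **22** (2013) 1–41.

[13] A. V. Kolesnikov and E. Milman. Riemannian metrics on convex sets with applications to Poincaré and log-Sobolev inequalities. *Calc. Var. Partial Differential Equations* **55** (2016); arXiv:1510.02971.

[14] M. Ledoux. From concentration to isoperimetry: semigroup proofs. *Contemp. Math.* **545** (2011) 155–166.

[15] B. Maurey. Some deviation inequalities. *Geom. Funct. Anal.* **1** (1991) 188–197.

[16] R. J. McCann. A convexity principle for interacting gases. *Adv. Math.* **128** (1997) 153–179.

[17] D. Mikulincer and I. Zadik. A dimension-free bound for isoperimetry of unconditional log-concave measures. arXiv:2609.38295, 2026.

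[18] E. Milman. Isoperimetric and concentration inequalities: equivalence under curvature lower bound. *Duke Math. J.* **154** (2010) 207–239.

[19] G. Schechtman and J. Zinn. Concentration on the $\ell_p^n$ ball. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. **1745**, Springer, 2000, 245–256.

[20] S. Sodin. An isoperimetric inequality on the $\ell_p$ balls. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008) 362–373.
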